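\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}

\title{A short proof of the existence of generalized minimizers\\ for the capillarity energy outside convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nani and Vincini proved that the volume-constrained infimum of the capillarity energy outside a closed convex set $C$ is reached by finitely many droplets, one outside $C$ and the others outside limits of translates of $C$.

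We give a short proof of their theorem, for all obstacles and all adhesion coefficients in $(-1,1)$. It rests on an estimate, uniform in the obstacle and in its dimension, that compares the wet area of a droplet with its volume in a thin collar around the obstacle. The proof starts from an arbitrary infimizing sequence and needs no penalization, density estimates or regularity theory.
\end{abstract}

\tableofcontents

\section{Introduction}
In the Gauss model of capillarity, a droplet pays for the area of its free surface and gains or loses a fixed fraction of the area that it wets; see \cite{Finn} and \cite[Chapter 19]{Ma12}. For a droplet $E$ outside a closed convex obstacle $C\subset\R^N$, $N\ge2$, the energy is
\begin{equation}\label{eq:energy}
\F_C(E):=P(E;\R^N\setminus C)-\lambda W_C(E),\qquad \lambda\in(-1,1).
\end{equation}
As in \cite{NV}, the wet area counts both sides of an obstacle of codimension one:
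\begin{equation}\label{eq:wet cases}
W_C(E):=\begin{cases}
P(E;C)&\text{if }\dim C=N,\\
\int_C(\operatorname{Tr}^+_C\mathbf 1_E+\operatorname{Tr}^-_C\mathbf 1_E)\,d\Hn&\text{if }\dim C=N-1,\\
0&\text{if }\dim C\le N-2.
\end{cases}
\end{equation}
Let $\A(C)$ be the class of Borel sets $E\subset\R^N\setminus C$ of finite volume and finite perimeter. This paper is about the problem
\[
I_C(v):=\inf\{\F_C(F):F\in\A(C),\ |F|=v\}.
\]

\paragraph{Background.}
Half-spaces give the smallest value of $I_C(v)$. This was shown by Choe, Ghomi and Ritor\'e \cite{CGR} for $\lambda=0$, and by Fusco, Julin, Morini and Pratelli \cite{FJMP} for all $\lambda$. If $C$ is unbounded, a droplet may keep lowering its energy by sliding away along $\partial C$, and the infimum need not be attained \cite{FMMN,FJMP}. Fonseca, Fusco, Leoni and Morini \cite{FFLM} obtained minimizers for obstacles that end in a half-cylinder.

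For general obstacles one has to keep track of the escaping mass in limit spaces. Nardulli \cite{Nar} did so for isoperimetric regions in noncompact manifolds, and Leonardi, Ritor\'e and Vernadakis \cite{LRV} did so inside unbounded convex bodies. Nani and Vincini \cite{NV} recently carried out this programme for \eqref{eq:energy}. A particular difficulty here is that translates of $C$ can collapse to a set of lower dimension.

\paragraph{Main results.}
We use the terminology of \cite{LRV,NV}.

\begin{definition}
An \emph{asymptotic cylinder} of $C$ is a Kuratowski limit of $C-x_n$, where $x_n\in C$ and $|x_n|\to\infty$. An \emph{asymptotic configuration} is a pair of finite lists
\[
\mathbf E=(E_0,\dots,E_k),\qquad \mathbf C=(C_0,\dots,C_k),\qquad k\ge0,
\]
with $C_0=C$ and $E_j\in\A(C_j)$ for all $j$, such that for $j\ge1$ the set $C_j$ is an asymptotic cylinder of $C$ and $|E_j|>0$. Its volume and its energy are
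\[
|\mathbf E|:=\sum_{j=0}^k|E_j|,\qquad \G_C(\mathbf E,\mathbf C):=\sum_{j=0}^k\F_{C_j}(E_j).
\]
A \emph{generalized minimizer} is a configuration of least energy among those with its volume.
\end{definition}

We give a new proof of the main theorem of \cite{NV}. We leave out only $C=\R^N$, for which there are no competitors.

\begin{theorem}[{\cite[Theorem 1.3]{NV}}]\label{thm:main}
Let $C\subsetneq\R^N$ be closed and convex, $\lambda\in(-1,1)$ and $v>0$. Then $C$ has a generalized minimizer $(\mathbf E,\mathbf C)$ of volume $v$, and
\[
\G_C(\mathbf E,\mathbf C)=\min_{|\tilde{\mathbf E}|=v}\G_C(\tilde{\mathbf E},\tilde{\mathbf C})=I_C(v).
\]
\end{theorem}

The only earlier proof that we know is the one in \cite{NV}. We keep its division into a $\Gamma$-convergence result for varying obstacles and a compactness argument, and we replace the proofs of both parts.

In \cite{NV}, $\Gamma$-convergence is proved case by case, according to the dimensions of the obstacles and, in full dimension, the sign of $\lambda$. The argument flattens collapsing boundaries, and it approximates by smooth sets in general position, using a theorem of Ivanov on segments in convex surfaces. Here the $\liminf$ inequality follows in all cases from the estimate
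\begin{equation}\label{eq:collar}
\Bigl|W_K(E)-\frac{|E\cap\{d_K<t\}|}{t}\Bigr|\le P(E;\{0<d_K<t\})+ct,
\end{equation}
where $d_K$ is the distance from a convex set $K$ (Lemma \ref{lem:collar}). The recovery sequence is the preimage of the droplet under the map $x\mapsto x+t\nabla d_K(x)$ of the approximating obstacle, whose inverse is $1$-Lipschitz.

For compactness, \cite{NV} minimizes a penalized energy in large balls, controls the components of the minimizers by density estimates, and then removes the penalization. Here we decompose an arbitrary infimizing sequence and keep finitely many pieces. Discarding a volume $m$ saves a fixed multiple of $m^{(N-1)/N}$, whereas restoring it by adding a ball costs $o(m^{(N-1)/N})$ (Lemma \ref{lem:ball}). The same lemma makes all the other volume corrections and removes the pieces that drift away from the obstacle.

Several ingredients have a history. Comparing a trace with an integral over a boundary strip is the usual route to semicontinuity in a fixed smooth container; see Modica \cite{Mod}, and Eto and Giga \cite[Section 3]{EG}, where the constants depend on the curvature. What matters in \eqref{eq:collar} is that $c$ does not. Lemma \ref{lem:wet} is known, see \cite[Lemma 5.1]{FM} and \cite[Section 2]{NV}. The inverse of the map above is a restriction of Moreau's proximal map of $td_K$. The decomposition is the form of Lions' concentration--compactness method in which cubes are ordered by mass, as in \cite{GN,CGN}; see also \cite{NPST}. Weighing a discarded piece against the cost of restoring its volume goes back to Almgren, see \cite[Chapter 29]{Ma12}. Restoring volume by a union with a ball, with the overlap estimated by the isoperimetric inequality, appears in work of Schmidt \cite{Sch}; we place the ball next to a point of density one to get the smaller cost. Apart from the standard facts recalled in Section \ref{sec:prelim}, everything that we use is proved below. We do not revisit the results of \cite{NV} on the profile $I_C$ and on connectedness.

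\paragraph{Organization of the paper.}
Section \ref{sec:prelim} lists the classical tools and derives two basic properties of the energy. Section \ref{sec:gamma} proves \eqref{eq:collar} and the $\Gamma$-convergence. Section \ref{sec:existence} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and basic definitions}
\paragraph{Notation.}
We write $B_R:=B(0,R)$, $\alpha:=\frac{N-1}{N}$ and $c_N:=N\omega_N^{1/N}$, where $\omega_i$ is the volume of the unit ball of $\R^i$. Boundaries are always taken in $\R^N$. The Lebesgue density of $E$ at $x$, when it exists, is $\theta_E(x)$. The essential boundary $\partial^eE$ is the set of points where $E$ has neither density $0$ nor density $1$.

\paragraph{Sets of finite perimeter.}
Besides $L^1_{loc}$ compactness and the lower semicontinuity of the perimeter on open sets, we use the following facts, for which we refer to \cite{Ma12}. Here $E$ and $F$ have finite volume and finite perimeter.
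\begin{itemize}
\item[(P1)] $P(E)\ge c_N|E|^\alpha$, with equality for balls. If $Q$ is an open cube and $|E\cap Q|\le|Q|/2$, then $|E\cap Q|^\alpha\le\gamma P(E;Q)$, where $\gamma=\gamma(N)$.
\item[(P2)] $P(E\cup F;\Omega)+P(E\cap F;\Omega)\le P(E;\Omega)+P(F;\Omega)$ for open $\Omega$, and $P(E\cap K)\le P(E)$ for closed convex $K$.
\item[(P3)] (Federer's theorem.) $\theta_E\in\{0,\frac12,1\}$ holds $\Hn$-a.e., and for Borel sets $S$,
\[
P(E;S)=\Hn(S\cap\partial^eE)=\Hn(S\cap\{\theta_E=\tfrac12\}).
\]
Conversely, a Borel set whose essential boundary has finite $\Hn$ measure has finite perimeter \cite[4.5.11]{Fed}.
\item[(P4)] (Slicing.) Let $f$ be the distance from a nonempty compact convex set, for instance a point. Then $\int_0^t\Hn(E\cap\{f=s\})\,ds=|E\cap\{0<f<t\}|$. For a.e.\ $s>0$ and all Borel sets $S$,
\[
P(E\cap\{f<s\};S)=P(E;S\cap\{f<s\})+\Hn(S\cap E\cap\{f=s\}),
\]
and likewise with $>$ in place of $<$.
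\end{itemize}

\paragraph{Convex sets.}
Let $K\ne\emptyset$ be closed and convex; the following can be found in \cite{Schn}. The boundary $\partial K$ has locally finite $\Hn$ measure, the nearest point projection $\pi_K$ is $1$-Lipschitz, and $d_K$ is convex. Outside $K$, the gradient $\nu_K:=\nabla d_K=(\mathrm{id}-\pi_K)/d_K$ is a locally Lipschitz unit field. Both $\pi_K$ and $\nu_K$ are constant on each ray $\{\pi_K(x)+s\nu_K(x):s>0\}$. If $K$ is compact, Steiner's formula reads
\begin{equation}\label{eq:steiner}
|\{0<d_K<t\}|=\sum_{i=1}^N\omega_iV_{N-i}(K)\,t^i.
\end{equation}
The intrinsic volumes $V_i$ are nonnegative and monotone under inclusion. The coefficient $2V_{N-1}(K)$ of $t$ equals $\Hn(\partial K)$ if $\dim K=N$, and $2\Hn(K)$ otherwise.

For closed convex sets containing the origin, Kuratowski convergence $K_n\to K$ is equivalent to locally uniform convergence $d_{K_n}\to d_K$ (see e.g.\ \cite[Section 2]{FMMN}). By the Arzel\`a--Ascoli theorem, every sequence of such sets has a subsequence converging to another such set. Moreover,
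\begin{equation}\label{eq:interior}
\text{every interior point of $K$ belongs to $K_n$ for all large $n$.}
\end{equation}
Indeed, if $\overline B(y,r)\subset K$ and $y\notin K_n$, then $d_{K_n}\ge r$ and $d_K=0$ at the point $y+r\nu_{K_n}(y)$.

\subsection{Basic properties of the capillarity energy}
The three cases of \eqref{eq:wet cases} are covered by one formula: for $K$ closed and convex and $E\in\A(K)$,
\begin{equation}\label{eq:wet}
W_K(E)=2\int_{\partial K}\theta_E\,d\Hn.
\end{equation}
If $\dim K=N$, then $\Hn$-a.e.\ on $\partial K$ we have $\theta_K=\frac12$, hence $\theta_E\in\{0,\frac12\}$, and (P3) applies. If $\dim K=N-1$, then $\partial K=K$ and $\theta_E$ is the mean of the two traces. If $\dim K\le N-2$, both sides vanish. We allow $K=\emptyset$, in which case $\F_K=P$. By \eqref{eq:wet}, $W_K$ is additive on disjoint sets and depends only on the part of $E$ near $K$.

\begin{lemma}\label{lem:wet}
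Let $K$ be closed and convex and $E\in\A(K)$. Then $W_K(E)\le P(E;\R^N\setminus K)$. Consequently, with $\kappa:=\frac{1-|\lambda|}{2}c_N$,
\begin{equation}\label{eq:coercive}
\F_K(E)\ge\frac{1-|\lambda|}{2}P(E)\ge\kappa|E|^\alpha.
\end{equation}
\end{lemma}
\begin{proof}
Let $\dim K=N$, so that $W_K(E)=P(E;K)$. If $K$ is compact, (P2) and (P3) give
\[
P(K)\le P(K\cup E)=P(K)-W_K(E)+P(E;\R^N\setminus K).
\]
If $K$ is unbounded, apply this to $K\cap\overline B_\rho$ and let $\rho\to\infty$. If $\dim K<N$, then $K$ lies in a hyperplane $\Pi$, which bounds two open half-spaces $H^\pm$. The previous case, for the obstacles $\R^N\setminus H^\pm$, gives
\[
W_K(E)\le2\int_\Pi(\theta_{E\cap H^+}+\theta_{E\cap H^-})\,d\Hn\le P(E;H^+)+P(E;H^-)\le P(E;\R^N\setminus K).
\]
Thus $\F_K(E)\ge(1-|\lambda|)P(E;\R^N\setminus K)$. Also $P(E;K)\le W_K(E)$ by (P3), so $P(E)\le2P(E;\R^N\setminus K)$, and \eqref{eq:coercive} follows.
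\end{proof}

Next we record the effect of cutting along spheres.

\begin{lemma}\label{lem:cut}
Let $K,K_0,\dots,K_k$ be closed and convex.
\begin{itemize}
\item[(i)] Let $F\in\A(K)$ and $x_0,\dots,x_k\in\R^N$. For a.e.\ $R>0$ such that the balls $D_j:=B(x_j,R)$ have disjoint closures,
\[
\sum_j\F_K(F\cap D_j)+\F_K\Bigl(F\setminus\bigcup_jD_j\Bigr)=\F_K(F)+2\sum_j\Hn(F\cap\partial D_j).
\]
\item[(ii)] Let $E_j\in\A(K_j)$. There is a sequence of radii $R\to\infty$, avoiding any given null set, along which $\Hn(E_j\cap\partial B_R)\to0$ and $\F_{K_j}(E_j\cap B_R)\to\F_{K_j}(E_j)$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) follows from (P4) and the additivity of $W_K$, since $P(F;\partial D_j)=0$ for a.e.\ $R$. For (ii), by (P4) and \eqref{eq:wet} we have for a.e.\ $R$
\[
\F_{K_j}(E_j\cap B_R)=P(E_j;B_R\setminus K_j)-2\lambda\int_{B_R\cap\partial K_j}\theta_{E_j}\,d\Hn+\Hn(E_j\cap\partial B_R).
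\]
The first two terms together tend to $\F_{K_j}(E_j)$. The sum over $j$ of the last terms is integrable in $R$ on $(0,\infty)$, so it tends to zero along a sequence that avoids any given null set.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}--convergence of the functionals}\label{sec:gamma}
\subsection{The collar estimate}
We obtain \eqref{eq:collar} by applying Lemma \ref{lem:wet} twice inside the collar, once to the droplet and once to its complement.

\begin{lemma}\label{lem:collar}
For every $R>0$ there is $c=c(N,R)$ such that \eqref{eq:collar} holds for every closed convex set $K\ni0$, every $E\in\A(K)$ with $E\subset B_R$, and every $t\in(0,1]$.
\end{lemma}
\begin{proof}
The map $\pi_K$ is $1$-Lipschitz and fixes $0$, so it sends $B_{2R}$ into itself. Replacing $K$ by $K\cap\overline B_{2R}$ therefore does not change $d_K$ on $B_{2R}$, nor any term of \eqref{eq:collar}. So we may assume $K\subset\overline B_{2R}$.

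Let $U_t:=\{0<d_K<t\}$ and $G\in\A(K)$. For a.e.\ $s\in(0,t)$, Lemma \ref{lem:wet} and (P4) give
\[
W_K(G)=W_K(G\cap U_s)\le P(G\cap U_s;\R^N\setminus K)\le P(G;U_t)+\Hn(G\cap\{d_K=s\}).
\]
Averaging over $s$, we get
\begin{equation}\label{eq:one side}
W_K(G)-\frac{|G\cap U_t|}{t}\le P(G;U_t).
\end{equation}
The choice $G=E$ gives one half of \eqref{eq:collar}. Now take $G=U_t\setminus E$. Then $P(G;U_t)=P(E;U_t)$, and by \eqref{eq:wet}
\[
W_K(G)+W_K(E)=W_K(U_t)=2V_{N-1}(K).
\]
Hence \eqref{eq:one side} becomes
\[
\frac{|E\cap U_t|}{t}-W_K(E)\le P(E;U_t)+\Bigl(\frac{|U_t|}{t}-2V_{N-1}(K)\Bigr).
\]
By \eqref{eq:steiner}, the bracket is at most $ct$ with $c:=\sum_{i=2}^N\omega_iV_{N-i}(\overline B_{2R})$.
\end{proof}

\subsection{Convergence of the energies}
We need $\Gamma$-convergence only in $L^1$ and for droplets in a fixed ball. No assumption is made on the dimensions of the obstacles.

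\begin{theorem}\label{thm:gamma}
Let $K_n\to K$ be closed convex sets containing $0$, and let $E\in\A(K)$ with $E\subset B_R$.
\begin{itemize}
\item[(i)] If $E_n\in\A(K_n)$, $E_n\subset B_R$ and $E_n\to E$ in $L^1$, then $\F_K(E)\le\liminf_n\F_{K_n}(E_n)$.
\item[(ii)] There is such a sequence with $|E_n|\le|E|$ and $\F_{K_n}(E_n)\to\F_K(E)$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $d:=d_K$, $d_n:=d_{K_n}$, $\Omega_n:=\R^N\setminus K_n$ and $t_n:=\max_{\overline B_R}|d_n-d|$, so that $t_n\to0$.

\smallskip\noindent
\textbf{Step 1:} proof of (i). Fix $t\in(0,1]$. Since $|\lambda|\le1$, Lemma \ref{lem:collar} gives
\[
\F_{K_n}(E_n)\ge P(E_n;\{d_n\ge t\})-\lambda\frac{|E_n\cap\{d_n<t\}|}{t}-ct.
\]
As soon as $t_n\le t$, the first term is at least $P(E_n;\{d>2t\})$. The second term converges, because $|\{d=t\}|=0$. Therefore
\[
\liminf_n\F_{K_n}(E_n)\ge P(E;\{d>2t\})-\lambda\frac{|E\cap\{d<t\}|}{t}-ct.
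\]
As $t\to0$ the right-hand side tends to $\F_K(E)$, again by Lemma \ref{lem:collar}.

\smallskip\noindent
\textbf{Step 2:} the recovery sequence. Let $\nu_n:=\nu_{K_n}$, and define
\[
\Phi_n:\Omega_n\to\{d_n>t_n\},\quad\Phi_n(x):=x+t_n\nu_n(x),\qquad E_n:=\Phi_n^{-1}(E).
\]
The map $\Phi_n$ shifts each normal ray along itself, so it is a locally Lipschitz bijection. Since $d_n$ is convex and $d_n(0)=0$, we have $(\nu_n(x)-\nu_n(y))\cdot(x-y)\ge0$ and $\nu_n(x)\cdot x\ge0$. Hence
\[
|\Phi_n(x)-\Phi_n(y)|\ge|x-y|,\qquad|\Phi_n(x)|\ge|x|.
\]
Thus $\Phi_n^{-1}$ is $1$-Lipschitz and increases neither volume nor $\Hn$. In particular $|E_n|\le|E|$, and $E_n\subset B_R\cap\Omega_n$.

A locally bi-Lipschitz homeomorphism between open sets preserves points of density $0$ and of density $1$. So $\Phi_n$ maps $\partial^eE_n\cap\Omega_n$ onto $\partial^eE\cap\{d_n>t_n\}$. The latter set lies in $\overline B_R$, and thus misses $K$ by the choice of $t_n$. The rest of $\partial^eE_n$ lies in $\partial K_n\cap\overline B_R$, which has finite $\Hn$ measure. By (P3), we conclude that $E_n\in\A(K_n)$ and
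\begin{equation}\label{eq:free}
P(E_n;\Omega_n)\le P(E;\R^N\setminus K).
\end{equation}

Let $\varphi\in C^1_c(B_R)$. On $\Omega_n$ we write
\[
\mathbf 1_{E_n}-\mathbf 1_E=(\mathbf 1_E-\varphi)\circ\Phi_n+(\varphi\circ\Phi_n-\varphi)+(\varphi-\mathbf 1_E).
\]
Since $\Phi_n^{-1}$ does not increase volume and $E\cap K_n\subset\{0<d\le t_n\}$, it follows that
\[
|E_n\Delta E|\le2\|\mathbf 1_E-\varphi\|_{L^1}+t_n\|\nabla\varphi\|_\infty|B_R|+|E\cap\{0<d\le t_n\}|.
\]
Letting $n\to\infty$ and then $\varphi\to\mathbf 1_E$ in $L^1$, we obtain $E_n\to E$ in $L^1$.

\smallskip\noindent
\textbf{Step 3:} convergence of the energy. Let $\F^-$ be the energy with $-\lambda$ in place of $\lambda$. Then \eqref{eq:free} says that
\[
\F_{K_n}(E_n)+\F^-_{K_n}(E_n)\le\F_K(E)+\F^-_K(E).
\]
By (i) for $\F^-$ we get $\limsup_n\F_{K_n}(E_n)\le\F_K(E)$, and (i) for $\F$ completes the proof.
\end{proof}

\section{Existence of generalized minimizers}\label{sec:existence}
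If $C=\emptyset$, Theorem \ref{thm:main} is the isoperimetric inequality. Otherwise we may translate $C$, which does not change its asymptotic cylinders. So in this section $0\in C\ne\R^N$. Since $C$ lies in a half-space, $I_C(v)<\infty$.

Every volume correction will be made with the following lemma.

\begin{lemma}\label{lem:ball}
Let $K\ne\R^N$ be closed and convex, possibly empty, and let $E\in\A(K)$. For every $m\ge0$ there is $E'\in\A(K)$ with
\[
|E'|=|E|+m,\qquad\F_K(E')\le\F_K(E)+c_Nm^\alpha.
\]
If $|E|>0$ and $\varepsilon>0$, then $c_N$ can be replaced by $\varepsilon$ for all sufficiently small $m$.
\end{lemma}
\begin{proof}
We may assume $m>0$. Fix $x\notin K$, with $\theta_E(x)=1$ if $|E|>0$, and a unit vector $e$ such that the half-space $\{y:(y-x)\cdot e\ge0\}$ misses $K$. The function $r\mapsto|B(x+re,r)\setminus E|$ is continuous and runs from $0$ to $\infty$. So there is a ball $B=B(x+re,r)$ with $|B\setminus E|=m$. Set $E':=E\cup B$ and $\delta:=m/|B|\in(0,1]$.

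Since $\overline B\cap K=\emptyset$, the wet area is unchanged. By (P2) and (P1),
\begin{align*}
\F_K(E')-\F_K(E)&\le P(B)-P(E\cap B)\le c_N|B|^\alpha\bigl(1-(1-\delta)^\alpha\bigr)\\
&\le c_N|B|^\alpha\delta=c_N\delta^{1/N}m^\alpha.
\end{align*}
This proves the first claim. For the second, we check that $\delta\to0$ as $m\to0$. We have both
\[
\delta\le\frac{|B(x,2r)\setminus E|}{\omega_Nr^N}\qquad\text{and}\qquad\delta=\frac{m}{\omega_Nr^N}.
\]
Let $\eta>0$. As $\theta_E(x)=1$, there is $\rho>0$ such that the first quotient is below $\eta$ whenever $r\le\rho$. If $r>\rho$, the second is below $\eta$ once $m<\eta\omega_N\rho^N$.
\end{proof}

We first show that asymptotic configurations cannot do better than ordinary competitors.

\begin{proposition}\label{prop:lower}
Every asymptotic configuration $(\mathbf E,\mathbf C)$ of volume $v$ satisfies $\G_C(\mathbf E,\mathbf C)\ge I_C(v)$.
\end{proposition}
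\begin{proof}
Let $\varepsilon>0$. By Lemma \ref{lem:cut}(ii) there is $R$ with
\[
\sum_{j=0}^k|E_j\cap B_R|>v-\varepsilon,\qquad\sum_{j=0}^k\F_{C_j}(E_j\cap B_R)<\G_C(\mathbf E,\mathbf C)+\varepsilon.
\]
For $j\ge1$ write $C_j=\lim_n(C-x^j_n)$ with $x_n^j\in C$ and $|x_n^j|\to\infty$. Let $E^j_n\subset B_R$ be the recovery sequence of $E_j\cap B_R$ from Theorem \ref{thm:gamma}(ii). Choose $n_1,\dots,n_k$ one after the other, so large that the balls $B_R$ and $B(x^j_{n_j},R)$ have pairwise disjoint closures. Volume and energy then add up over the pieces of
\[
F:=(E_0\cap B_R)\cup\bigcup_{j=1}^k\bigl(E^j_{n_j}+x^j_{n_j}\bigr)\in\A(C).
\]
If the $n_j$ are large enough, we get $v-\varepsilon<|F|\le v$ and $\F_C(F)<\G_C(\mathbf E,\mathbf C)+\varepsilon$. Adding the missing volume with Lemma \ref{lem:ball} gives $I_C(v)\le\G_C(\mathbf E,\mathbf C)+\varepsilon+c_N\varepsilon^\alpha$. Now let $\varepsilon\to0$.
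\end{proof}

The next lemma is the standard decomposition of a sequence with bounded perimeter. It uses no minimality.

\begin{lemma}\label{lem:decomposition}
Let $F_n\in\A(C)$ satisfy $|F_n|=v$ and $P(F_n)\le M$. Along a subsequence, there are an at most countable set $J\ni0$ and, for $j\in J$, points $x_n^j$, closed convex sets $C_j$ and sets $E_j\in\A(C_j)$ such that:
\begin{itemize}
\item[(a)] $x_n^0=0$, and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$;
\item[(b)] for each $j$, either $x_n^j\in C$ and $C-x_n^j\to C_j$, or $d_C(x_n^j)\to\infty$ and $C_j=\emptyset$;
\item[(c)] $F_n-x_n^j\to E_j$ in $L^1_{loc}$, and $\sum_{j\in J}|E_j|=v$.
\end{itemize}
\end{lemma}
\begin{proof}
Tile $\R^N$ by cubes of volume $2v$. List those that meet $F_n$ in positive measure as $Q_n^1,Q_n^2,\dots$, in such a way that $a_n^i:=|F_n\cap Q_n^i|$ is nonincreasing in $i$. If the list is finite, continue it with other cubes of the tiling. Then $a_n^k\le v/k$, and (P1) gives
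\begin{equation}\label{eq:tail}
\sum_{i>k}a_n^i\le(v/k)^{1/N}\sum_i(a_n^i)^\alpha\le\gamma M(v/k)^{1/N}.
\end{equation}

Let $z_n^i$ be the centre of $Q_n^i$, and $z_n^0:=0$. Along a diagonal subsequence, all the quantities $|z_n^i-z_n^j|$ and $d_C(z_n^i)$ converge in $[0,\infty]$. Call $i$ and $j$ equivalent if $|z_n^i-z_n^j|$ stays bounded, and let $J$ consist of the least index of each class. For $j\in J$ put $x_n^j:=\pi_C(z_n^j)$ if $d_C(z_n^j)$ stays bounded, and $x_n^j:=z_n^j$ otherwise. Then (a) holds. A further diagonal subsequence gives (b) and the convergence in (c), with $P(E_j)\le M$. By \eqref{eq:interior} we have $|E_j\cap C_j|=0$, so we may take $E_j\in\A(C_j)$.

By (a), any finitely many of the balls $B(x_n^j,R)$ are disjoint for large $n$, whence $\sum_j|E_j|\le v$. Conversely, given $k$, the cubes $Q_n^1,\dots,Q_n^k$ are covered by the balls $B(x_n^j,R)$ with $j\in J$, $j\le k$, for some $R$ independent of $n$. So $\sum_j|E_j|\ge v-\gamma M(v/k)^{1/N}$ by \eqref{eq:tail}, and we let $k\to\infty$.
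\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lower}, it suffices to find an asymptotic configuration with volume $v$ and energy at most $I_C(v)$. Take $F_n\in\A(C)$ with $|F_n|=v$ and $\F_C(F_n)\to I_C(v)$. The perimeters are bounded by \eqref{eq:coercive}, so Lemma \ref{lem:decomposition} applies. Note that $C_0=C$, and that every other $C_j$ is empty or an asymptotic cylinder of $C$.

\smallskip\noindent
\textbf{Step 1:} keeping finitely many pieces. For a finite set $A\subset J$, let $m_A:=v-\sum_{j\in A}|E_j|\ge0$. We claim that
\begin{equation}\label{eq:budget}
\sum_{j\in A}\F_{C_j}(E_j)+\kappa m_A^\alpha\le I_C(v).
\end{equation}
Set
\[
h_n(R):=\sum_{j\in A}\Hn\bigl(F_n\cap\partial B(x_n^j,R)\bigr),\qquad h(R):=\sum_{j\in A}\Hn(E_j\cap\partial B_R).
\]
By (c) and polar coordinates, $h_n\to h$ in $L^1_{loc}$, hence a.e.\ along a subsequence. For a.e.\ $R$ and all large $n$, Lemma \ref{lem:cut}(i) and \eqref{eq:coercive} give
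\[
\sum_{j\in A}\F_{C-x_n^j}\bigl((F_n-x_n^j)\cap B_R\bigr)+\kappa\Bigl|F_n\setminus\bigcup_{j\in A}B(x_n^j,R)\Bigr|^\alpha\le\F_C(F_n)+2h_n(R).
\]
Let $n\to\infty$. If $C_j\ne\emptyset$, Theorem \ref{thm:gamma}(i) applies to the $j$-th summand. If $C_j=\emptyset$, that summand is eventually a plain perimeter, which is lower semicontinuous. The volume outside the balls tends to $v-\sum_{j\in A}|E_j\cap B_R|\ge m_A$. Thus, for a.e.\ $R$,
\[
\sum_{j\in A}\F_{C_j}(E_j\cap B_R)+\kappa m_A^\alpha\le I_C(v)+2h(R).
\]
Letting $R\to\infty$ as in Lemma \ref{lem:cut}(ii) proves \eqref{eq:budget}.

\smallskip\noindent
\textbf{Step 2:} restoring the volume. Fix $i\in J$ with $|E_i|>0$. By (c), there are finite sets $A\supset\{0,i\}$ with $m_A$ as small as we like. Choose one for which Lemma \ref{lem:ball}, with $\varepsilon=\kappa$, adds the volume $m_A$ to $E_i$ at a cost of at most $\kappa m_A^\alpha$. Replace $E_i$ by the enlarged set. By \eqref{eq:budget}, we now have
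\begin{equation}\label{eq:final}
\sum_{j\in A}|E_j|=v,\qquad\sum_{j\in A}\F_{C_j}(E_j)\le I_C(v).
\end{equation}

\smallskip\noindent
\textbf{Step 3:} removing the pieces with no obstacle. If $j\in A$ and $C_j=\emptyset$, delete $j$ from $A$ and add the volume $|E_j|$ to $E_0$ with Lemma \ref{lem:ball}. This costs at most $c_N|E_j|^\alpha\le P(E_j)=\F_{C_j}(E_j)$, so \eqref{eq:final} is preserved. After doing this for each such $j$, delete also the indices $j\ne0$ with $|E_j|=0$. What remains is an asymptotic configuration with volume $v$ and energy at most $I_C(v)$.
\end{proof}

\begin{remark}
For every infimizing sequence, only finitely many of the sets $E_j$ in Lemma \ref{lem:decomposition} have positive volume. Otherwise $m_A>0$ for all finite $A$. Steps 2 and 3 with $\varepsilon=\kappa/2$ would then give a configuration of volume $v$ and energy less than $I_C(v)$, contradicting Proposition \ref{prop:lower}.
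\end{remark}

\end{document}
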